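\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}

\title{The fine structure of the Kasparov groups beyond the UCT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schochet identified the closure of zero in $KK_*(A,B)$ with $\Pext(K_*(A),K_*(B))$ for $A$ in the bootstrap category, and Dadarlat extended this to all $A$ satisfying the UCT. We determine exactly which separable $C^*$-algebras $A$ satisfy this formula for every separable $B$. The class is much larger than the UCT class: for each choice of $K$-theory it contains continuum many $KK$-equivalence classes. We also determine when the closure of zero is the Pext group of some other abelian group, show that the formula can fail in both directions, and prove it for any single pair $(A,B)$ which satisfies the UCT. The examples rest on the fact, proved here, that every countable graded abelian group is the $K$-theory of a $C^*$-algebra all of whose Kasparov groups are discrete.
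\end{abstract}

\maketitle

\section*{Introduction}

The \emph{fine structure subgroup} $Z_*(A,B)$ is the closure of zero in the topological group $KK_*(A,B)$. The following is known about it.
\begin{enumerate}
\item If $A$ is in the bootstrap category, then the Universal Coefficient Theorem (UCT) identifies $Z_*(A,B)$ with the group $\Pext(K_*(A),K_*(B))$ of pure extensions. This is Schochet's theorem \cite[Theorem 3.3]{S02}.
\item The topology is defined for all separable $A$ and $B$, and Schochet's theorem holds whenever $A$ satisfies the UCT, without nuclearity. This is due to Dadarlat \cite{D}.
\item In general, $Z_*(A,B)$ is a $\varprojlim^1$ of controlled $KK$-groups, by Willett and Yu \cite{WY}. These groups are not expressed in terms of $K$-theory. For the parallel results in $E$-theory see \cite{CS,BD1,C}.
\end{enumerate}

Without the UCT there is no reason for $\Pext$ to be a subgroup of $KK$, but there is always a natural map of degree one
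\[
\kappa\colon Z_*(A,B)\longrightarrow \Pext(K_*(A),K_*(B)).
\]
We say that $A$ \emph{satisfies the Pext formula} if $\kappa$ is bijective for every separable $B$. Our aim is to replace the UCT by a hypothesis which is necessary as well as sufficient.

Call $X$ \emph{$KK$-compact} if $KK(X,-)$ commutes with countable direct sums. Call $Q$ \emph{elementary} if it is a countable direct sum of commutative $C^*$-algebras with finitely generated $K$-theory. We write $\simeq$ for $KK$-equivalence. A \emph{$K$-equivalence} is a $KK$-class inducing an isomorphism on $K$-theory.

\begin{thmA}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item The map $\kappa$ is injective for every $B$.
\item Every $K$-equivalence $B_1\to B_2$ induces an injection $Z_*(A,B_1)\to Z_*(A,B_2)$.
\item There are a countable graded abelian group $G$ and isomorphisms $Z_*(A,B)\cong\Pext(G,K_*(B))$, natural for $KK$-morphisms in $B$.
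\item $A\oplus Q\simeq C\oplus P$, where $Q$ is elementary, $C$ is commutative, and $P$ is a $KK$-retract of a countable direct sum of $KK$-compact algebras.
\end{enumerate}
Further, $A$ satisfies the Pext formula if and only if \textup{(4)} holds with $K_*(P)$ a direct sum of cyclic groups.
\end{thmA}

The UCT is the case $P=Q=0$. The next theorem shows how much more is allowed, and also that some hypothesis is needed.

\begin{thmB}
Let $G$ and $H$ be countable graded abelian groups, possibly zero.
\begin{enumerate}
\item There are $2^{\aleph_0}$ $KK$-equivalence classes of $KK$-compact algebras with $K$-theory $H$.
\item There are $2^{\aleph_0}$ $KK$-equivalence classes of algebras with $K$-theory $G$ which satisfy the Pext formula. Only one of them satisfies the UCT.
\item There is an algebra $A$ with $K_*(A)=G\oplus H$ such that, for every $B$, the map $\kappa$ is an isomorphism onto the summand $\Pext(G,K_*(B))$.
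\item There is an algebra $N$ with $K_*(N)=0$ such that $Z_*(N,B)$ is uncountable whenever $K_*(B)\ne0$.
\end{enumerate}
\end{thmB}

One may also weaken the hypothesis by fixing the second variable.

\begin{thmC}
If the UCT holds for the single pair $(A,B)$, then $\kappa$ is an isomorphism for that pair.
\end{thmC}

Section 1 collects the background. Section 2 produces a universal element of the fine structure subgroup and describes the algebras whose Kasparov groups are all Hausdorff. Section 3 proves Theorem A. Section 4 proves Theorem C and decides when the splitting obstructions of \cite[\S5]{S02} vanish. Section 5 constructs $KK$-compact algebras from property (T). In Section 6 we prescribe their $K$-theory and prove Theorem B.

We do not decide whether every nuclear algebra satisfies the Pext formula, nor whether the formula implies the UCT for nuclear algebras. A negative answer to either question would be a nuclear counterexample to the UCT.

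All $C^*$-algebras appearing in $KK$ are separable, and gradings are by $\Z/2$.

\medskip
\noindent\textbf{Note.} Several of the methods have precedents. Universal elements are modelled on universal phantom maps \cite{ChS}. The use of compact morphisms follows Bunke and D\"unzinger \cite{BD1}, who work in $E$-theory with Blackadar's shape systems \cite{B85}. Lemma \ref{cancel} adapts an argument of Hilton and Rees \cite{HR}. The use of property (T) against the UCT goes back to Skandalis \cite{Sk}, and our frames are enlargements of the algebras of Wassermann \cite{W}. Lemma \ref{lift} is a quantitative relative of the noncommutative Glasner--Weiss theorem of Kennedy and Shamovich \cite[\S14]{KS}. The closest recent examples are those of Farah \cite{F}, who applies a Kazhdan estimate to the same partial traces to refute the UCT for $K$-homology, and of Bunke and D\"unzinger \cite{BD2}, who show that $K$-theory does not preserve compact morphisms of $E$-theory.

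\section{Topological and categorical facts}

In this section we recall what we need from the literature, define $\kappa$, and give a test for compactness.

The Kasparov category is triangulated, and $c_0$-direct sums are countable coproducts in it \cite{MN}. We write Kasparov products as compositions and exact triangles as $X\to Y\to W\to\Sigma X$, where $\Sigma$ is suspension; $W$ is the \emph{cone} of the first morphism. Groups without a subscript are taken in degree zero. Since $B$ may be suspended, a statement about all $B$ need only be checked in that degree.

\begin{theorem}[{\cite[Proposition 2.8 and Theorem 3.5]{D}}]\label{top}
$KK(A,B)$ is a separable pseudometric group whose Hausdorff quotient is Polish. The Kasparov product is jointly continuous. A sequence $(x_k)$ tends to zero if and only if some $y\in KK(A,\bigoplus_k B)$ has coordinates $x_k$.
\end{theorem}

The convergence criterion is Pimsner's. We use three consequences without comment. First, $Z$ is a two-sided ideal of the category. Second, the identification $KK(\bigoplus A_n,B)=\prod KK(A_n,B)$ is a homeomorphism for the product topology, since classes $y$ which witness convergence on the separate summands assemble to one on the sum. Third, a continuous homomorphism with dense kernel takes values in the closure of zero.

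A \emph{UCT algebra} is one which satisfies the UCT for all $B$; equivalently, it is $KK$-equivalent to a commutative algebra. We recall the following from \cite{RS} and \cite[\S23]{B98}. UCT algebras are closed under suspensions, cones, countable sums and retracts. Each countable graded group is the $K$-theory of exactly one UCT algebra, up to $KK$-equivalence. If $C$ is a UCT algebra then $KK(C,-)$ inverts $K$-equivalences. Every $A$ admits a $K$-equivalence
\begin{equation}\label{cell}
f\colon A'\longrightarrow A
\end{equation}
with $A'$ a UCT algebra. It follows that \eqref{cell} is unique up to isomorphism and functorial in $A$.

\begin{theorem}[{\cite[Theorem 3.3]{S02}, \cite[\S4]{D}}]\label{sch}
If $C$ is a UCT algebra, then the UCT identifies $Z_*(C,B)$ with $\Pext(K_*(C),K_*(B))$.
\end{theorem}

We define $\kappa$ as the composite
\[
Z_*(A,B)\xrightarrow{\,f^*\,}Z_*(A',B)\cong\Pext(K_*(A'),K_*(B))\cong\Pext(K_*(A),K_*(B)).
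\]
It is natural in both variables, and it is the restriction of the usual $\Ext$ invariant of classes acting trivially on $K$-theory. Recall that $\Pext(G,-)=0$ if $G$ is a direct sum of cyclic groups. In particular $Z_*(Q,B)=0$ for $Q$ elementary.

For a sequence $(B_k)$ put
\[
\Delta(X)=KK\Bigl(X,\bigoplus B_k\Bigr)\Big/\bigoplus KK(X,B_k).
\]
This is the cokernel of an injective transformation of cohomological functors, so it is cohomological.

\begin{definition}
A morphism $r\in KK(X,A)$ is \emph{compact} if $r^*\colon\Delta(A)\to\Delta(X)$ is zero for every sequence $(B_k)$.
\end{definition}

Compact morphisms form an ideal which is stable under suspension. An algebra is $KK$-compact exactly when its identity is compact.

\begin{lemma}\label{cpt}
\begin{enumerate}
\item If $r\in KK(X,A)$ is compact, then $r^*\colon KK(A,B)\to KK(X,B)$ has open kernel and kills $Z(A,B)$. If $X$ is $KK$-compact, then $KK_*(X,B)$ is discrete and countable.
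\item $KK$-compact algebras are closed under suspensions, finite sums and cones.
\item If $e\in KK(P,P)$ is compact, then the cone of $1-e$ is $KK$-compact.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_k\to0$, then $x_kr=0$ for large $k$ by Theorem \ref{top}. Hence the kernel of $r^*$ is an open, and so closed, subgroup. A separable discrete group is countable. This proves (1). Parts (2) and (3) follow from the long exact sequence for $\Delta$; in (3), the morphism $1-e$ acts as the identity on $\Delta(P)$ and $\Delta(\Sigma P)$.
\end{proof}

\begin{lemma}\label{test}
Let $r\in KK(X,A)$. Suppose there are a finite set $F\subset A$ and $\eta>0$ such that $[\phi]r=[\psi]r$ for any two $*$-homomorphisms $\phi,\psi\colon A\to D$ which differ by at most $\eta$ on $F$. Then $r$ is compact.
\end{lemma}

\begin{proof}
Let $y\in KK(A,B)$ with $B=\bigoplus B_k$; we may take the $B_k$ to be stable. Represent $y$ by a Cuntz pair $\phi,\psi\colon A\to M(B)=\prod M(B_k)$. The coordinates of $\phi(a)-\psi(a)$ tend to zero. After discarding finitely many summands we may therefore assume that $\phi$ and $\psi$ differ by at most $\eta$ on $F$. It is then enough to show that $yr=0$.

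The algebra
\[
D=\{(a,m)\in A\oplus M(B): m-\psi(a)\in B\}
\]
is a split extension of $A$ by $B$, so $KK(X,B)\to KK(X,D)$ is injective. The image of $y$ in $KK(A,D)$ is $[(\mathrm{id},\phi)]-[(\mathrm{id},\psi)]$. By hypothesis its composite with $r$ is zero.
\end{proof}

\section{Universal elements}

In this section we show that one element generates all the groups $Z(A,B)$, and we determine when it vanishes.

A \emph{telescope} for $A$ is an exact triangle
\begin{equation}\label{tel}
T\xrightarrow{\,d\,}T\xrightarrow{\,r\,}A\xrightarrow{\,u\,}\Sigma T,
\qquad T=\bigoplus A_n,\qquad d=1-\text{shift},
\end{equation}
for some inductive sequence $(A_n)$. We write $r_n\colon A_n\to A$ for the components of $r$. By \cite[\S2.4]{MN}, a $C^*$-inductive limit $A=\varinjlim A_n$ with its canonical maps $r_n$ gives a telescope in each of two cases: the algebras are nuclear, or there are completely positive contractions $s_n\colon A\to A_n$ with $r_ns_n\to\mathrm{id}$ pointwise.

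\begin{proposition}\label{univ}
Every $A$ has a telescope in which each $r_n$ is compact. Every UCT algebra has a telescope in which $T$ is elementary. For a telescope of either kind and every $B$, the map
\[
u^*\colon KK(\Sigma T,B)\to KK(A,B)
\]
has dense kernel and has image $Z(A,B)$. In particular $u\in Z(A,\Sigma T)$.
\end{proposition}

\begin{proof}
Choose increasing finite sets $F_n$ with dense union in the unit ball of $A$. Let $A_n$ be the universal $C^*$-algebra generated by the range of a completely positive contraction $s_n\colon A\to A_n$ such that
\begin{equation}\label{soft}
\|s_n(ab)-s_n(a)s_n(b)\|\le 1/n\qquad(a,b\in F_n).
\end{equation}
There are canonical surjections $A_n\to A_{n+1}$ and $r_n\colon A_n\to A$, with $r_ns_n=\mathrm{id}$. The generating map becomes multiplicative in the limit, so $\varinjlim A_n=A$. Thus we have a telescope.

Given $*$-homomorphisms $\phi,\psi\colon A\to D$, put $\theta_t=(1-t)\phi+t\psi$. Then
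\[
\theta_t(ab)-\theta_t(a)\theta_t(b)=t(1-t)(\phi(a)-\psi(a))(\phi(b)-\psi(b)).
\]
If $\phi$ and $\psi$ differ by at most $n^{-1/2}$ on $F_n$, then $\theta\colon A\to C([0,1],D)$ satisfies \eqref{soft}. It defines a homotopy from $\phi r_n$ to $\psi r_n$. So $r_n$ is compact by Lemma \ref{test}.

A UCT algebra is $KK$-equivalent to an inductive limit of commutative algebras with finitely generated $K$-theory \cite[Theorem 1.5]{S96}. This gives the second kind of telescope.

Let $z\in Z(A,B)$. Then $zr=0$, by Lemma \ref{cpt} in the first case and because $Z(T,B)=0$ in the second. So $z$ lies in the image of $u^*$. The kernel of $u^*$ is the image of $(\Sigma d)^*$ on $\prod KK(\Sigma A_n,B)$. By downward recursion this image contains every finitely supported sequence, so it is dense. Hence $u^*$ takes values in $Z(A,B)$.
\end{proof}

\begin{proposition}\label{haus}
One has $Z_*(P,B)=0$ for all $B$ if and only if $P$ is a $KK$-retract of a countable direct sum of $KK$-compact algebras.
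\end{proposition}

\begin{proof}
The condition is sufficient because a product of discrete groups is Hausdorff.

For the converse, take a telescope for $P$ with each $r_n$ compact. Then $u=0$, so $r\sigma=1$ for some $\sigma\colon P\to T$. Let $\Pi_m\colon T\to T$ be the projection onto the first $m$ summands. The morphism $e_m=r\Pi_m\sigma$ is compact, being a finite sum of morphisms which factor through the $r_n$.

Fix $n$. Since $r_n$ is compact, $\Pi_m\sigma r_n=\sigma r_n$ for some $m$, and so $(1-e_m)r_n=0$. Form an exact triangle
\[
X_n\longrightarrow P\xrightarrow{\,1-e_m\,}P\longrightarrow\Sigma X_n.
\]
Then $X_n$ is $KK$-compact by Lemma \ref{cpt}, and $r_n$ factors through $X_n$. Therefore $r$, and with it $1=r\sigma$, factors through $\bigoplus X_n$.
\end{proof}

\section{The range of the Pext formula}

In this section we prove Theorem A. The first step turns an isomorphism of fine structure subgroups into a decomposition of algebras.

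\begin{lemma}\label{cancel}
Let $C$ be a UCT algebra and $k\in KK(C,A)$. Suppose that $k^*\colon Z(A,B)\to Z(C,B)$ is bijective for all $B$. Then $A\oplus Q\simeq C\oplus P$, where $Q$ is elementary and $Z_*(P,B)=0$ for all $B$. If $k$ is a $K$-equivalence, then $K_*(P)$ is a direct sum of cyclic groups.
\end{lemma}

\begin{proof}
Take a telescope $Q\xrightarrow{d}Q\xrightarrow{r}C\xrightarrow{u}\Sigma Q$ with $Q$ elementary. As $k^*$ is onto, $u=vk$ for some $v\in Z(A,\Sigma Q)$. Now $(\Sigma d)vk=0$, and $k^*$ is injective on $Z$, so $(\Sigma d)v=0$. Hence $v=ug$ for some $g\colon A\to C$. Then $u(1-gk)=0$, so there is $\alpha\colon C\to Q$ with
\[
1=gk+r\alpha .
\]
Thus $(k,\alpha)\colon C\to A\oplus Q$ is a split monomorphism. Let $P$ be its cone, so that $A\oplus Q\simeq C\oplus P$.

The group $Z(P,B)$ is the kernel of $(k,\alpha)^*$ on $Z(A\oplus Q,B)=Z(A,B)$. This map is $k^*$, so the kernel is zero. If $k$ is a $K$-equivalence, then $K_*(P)=\operatorname{coker}(k_*,\alpha_*)\cong K_*(Q)$.
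\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (4). By Proposition \ref{haus} and Theorem \ref{sch},
\[
Z_*(A,B)\cong Z_*(C\oplus P,B)\cong\Pext(K_*(C),K_*(B)),
\]
which is (3). Also $\kappa$ is injective for $C\oplus P$, hence for its retract $A$, which is (1). By naturality, each of (1) and (3) implies (2). We deduce (4) from (2) in two steps.

\smallskip
\emph{Step 1: $Z(A,-)$ is a summand of $Z(A',-)$.}
Let $u\colon A\to Y=\Sigma T$ be as in Proposition \ref{univ} and $f$ as in \eqref{cell}. Let $w\colon Y\to W$ and $w_1\colon Y\to W_1$ be the morphisms to the cones of $uf$ and $u$. Complete $(f,1_Y)$ to a morphism of triangles. This gives $c\colon W\to W_1$ with $cw=w_1$, and $c$ is a $K$-equivalence by the five lemma.

Now $wu\in Z(A,W)$ and $cwu=w_1u=0$. By (2), $wu=0$. Hence $u=ufg$ for some $g\colon A\to A'$. By Proposition \ref{univ},
\[
zfg=z\qquad\text{for all $B$ and all } z\in Z(A,B).
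\]
Put $e=gf$. It follows that $e^*$ is an idempotent on $Z(A',B)$, and that $f^*$ maps $Z(A,B)$ bijectively onto its range.

\smallskip
\emph{Step 2: the summand comes from a UCT algebra.}
The morphism $e$ need not itself be idempotent, so we use an Eilenberg swindle. Let $D=\bigoplus_{n\ge0}A'$, with inclusions $\iota_n$, and put $\iota_{-1}=0$. Define $a,b\in KK(D,D)$ by
\[
a\iota_n=\iota_n(1-e)+\iota_{n+1}e,\qquad b\iota_n=\iota_n(1-e)+\iota_{n-1}e.
\]
On $Z(D,B)=\prod Z(A',B)$ we have
\[
(a^*z)_n=z_n(1-e)+z_{n+1}e,\qquad (b^*z)_n=z_n(1-e)+z_{n-1}e.
\]
Since $e^*$ is idempotent, $a^*b^*=1$ on this group, and
\begin{equation}\label{ker}
\ker a^*=\{(z_0,0,0,\dots):z_0e=z_0\}=\{(zf,0,0,\dots):z\in Z(A,B)\}.
\end{equation}

Take a telescope $Q_1\to Q_1\xrightarrow{r_D}D\xrightarrow{u_D}\Sigma Q_1$ with $Q_1$ elementary. Then $u_D(1-ba)=0$, so $1=ba+r_D\beta$ for some $\beta\colon D\to Q_1$. Thus $(a,\beta)\colon D\to D\oplus Q_1$ is a split monomorphism. Let $p\colon D\oplus Q_1\to C$ be the morphism to its cone, and let $s$ be a section of $p$. Then $C$ is a UCT algebra, which we may take to be commutative. Since $Z(Q_1,B)=0$, the map $p^*$ identifies $Z(C,B)$ with \eqref{ker}, and $s^*$ is its inverse there.

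Let $\mathrm{pr}_0\colon D\oplus Q_1\to A'$ be the projection onto the summand with $n=0$, and put $k=f\,\mathrm{pr}_0\,s\colon C\to A$. Then $k^*z=s^*(zf,0,0,\dots)$, so $k^*\colon Z(A,B)\to Z(C,B)$ is bijective. Lemma \ref{cancel} and Proposition \ref{haus} now give (4).

\smallskip
It remains to prove the last assertion. If $A$ satisfies the Pext formula, apply Lemma \ref{cancel} with $k=f$, and then Proposition \ref{haus}. Conversely, suppose (4) holds with $K_*(P)$ a direct sum of cyclic groups. Then $\kappa$ is bijective for $C$ by Theorem \ref{sch}, and for $P$ because both sides vanish. So it is bijective for the retract $A$ of $C\oplus P$.
\end{proof}

\section{A single pair}

In this section $B$ is fixed. To say that $(A,B)$ satisfies the UCT means that the index map $KK_*(A,B)\to\Hom(K_*(A),K_*(B))$ is onto and that the natural map from its kernel to $\Ext(K_*(A),K_*(B))$ is bijective. By the five lemma, $f^*\colon KK_*(A,B)\to KK_*(A',B)$ is then bijective. The difficulty is that a continuous bijection of non-Hausdorff groups need not map the closure of zero onto the closure of zero.

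\begin{proof}[Proof of Theorem C]
The hypothesis also holds for $\Sigma B$, so we work in degree zero. We must show that $f^*Z(A,B)$ contains $Z(A',B)$. Let $u\colon A'\to Y$ come from a telescope for $A'$ with $Y$ elementary. Form an exact triangle
\[
A'\xrightarrow{(f,-u)}A\oplus Y\xrightarrow{(a,b)}W\longrightarrow\Sigma A'.
\]
Since $f^*$ is onto in both degrees, $(a^*,b^*)$ identifies $KK(W,B)$ with the group of pairs $(x,y)$ such that $xf=yu$. Since $f^*$ is bijective, $b^*\colon KK(W,B)\to KK(Y,B)$ is a continuous bijection. Its target is Hausdorff, hence so is its source. Both groups are therefore Polish, and $b^*$ is a homeomorphism by the open mapping theorem.

Thus $\theta=a^*(b^*)^{-1}\colon KK(Y,B)\to KK(A,B)$ is continuous, and $f^*\theta=u^*$. The kernel of $\theta$ equals that of $u^*$, which is dense. So $\theta$ takes values in $Z(A,B)$, and $f^*Z(A,B)$ contains the image $Z(A',B)$ of $u^*$.
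\end{proof}

For $A$ in the bootstrap category, Schochet's obstructions $m(A,B)$ and $j(A,B)$ vanish exactly when $Z_*(A,B)$ is a summand of $KK_*(A,B)$ and of $\Ext(K_*(A),K_*(B))$, respectively. Sufficient conditions are given in \cite[Theorem 5.2]{S02}. Classical facts about abelian groups \cite[Chapter IX]{Fu} yield the exact condition. We write $tG$ for the torsion subgroup of $G$.

\begin{corollary}
Suppose that $(A,B)$ satisfies the UCT, and put $G=K_*(A)$, $H=K_*(B)$. The following are equivalent:
\begin{enumerate}
\item $Z_*(A,B)$ is a summand of $KK_*(A,B)$;
\item $Z_*(A,B)$ is a summand of $\Ext(G,H)$;
\item $\Pext(tG,tH)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem C, $Z_*(A,B)=\Pext(G,H)=\bigcap_n n\Ext(G,H)$. Clearly (1) implies (2). A retraction of $\Ext(G,H)$ onto this subgroup forces it to be divisible, and divisibility implies (1).

The six-term sequences for pure extensions give a surjection $\Pext(G,H)\to\Pext(tG,H)$ whose kernel is a quotient of the divisible group $\Ext(G/tG,H)$. They also give $\Pext(tG,H)\cong\Pext(tG,tH)$, since $\Hom$ and $\Pext$ from a torsion group to a torsionfree group vanish. Finally $\Ext(tG,tH)$ is reduced. So $\Pext(G,H)$ is divisible exactly when (3) holds.
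\end{proof}

\section{Compact algebras from property (T)}

In this section we construct $KK$-compact algebras with free $K$-theory of infinite rank, together with enough morphisms between them to impose arbitrary relations later.

Let $\Gamma$ be a countable group with property (T). Fix a symmetric probability measure $\mu$ with finite generating support and $\mu(1)\ge\frac12$. In $C^*(\Gamma)$ it is a positive contraction, and $1$ is isolated in its spectrum. Hence
\[
\varepsilon_m=\|\mu^m-p_\Gamma\|\longrightarrow0,
\]
where $p_\Gamma$ is the Kazhdan projection, which acts in each representation as the projection onto the invariant vectors.

Let $\rho_i\colon\Gamma\to U(n_i)$, $i\in I$, be countably many pairwise inequivalent irreducible representations. A \emph{frame} for this family is a separable $C^*$-subalgebra $R\subset\prod_I M_{n_i}$ which contains $\bigoplus_I M_{n_i}$ and the elements $\rho(g)=(\rho_i(g))_i$. We write $1_i$ and $e^i_{ab}$ for the unit and the matrix units of the $i$th block.

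Let $\pi\colon R\to D$ be a $*$-homomorphism, not necessarily unital, and abbreviate $\pi(\rho(g))$ to $\pi(g)$. We have $\pi(1_i)D\pi(1_i)=M_{n_i}\otimes D_i$, where $D_i$ is the commutant of $\pi(M_{n_i})$ in this corner. Let
\[
E_i\colon D\to D_i\subset D
\]
be compression to the corner followed by the normalized trace on the matrix factor. It is a completely positive contraction. Put $E=(E_i)\colon D\to\prod D_i$.

The formula $V_i(g)=\pi(g)\otimes\overline{\rho_i(g)}$ defines a $*$-homomorphism $C^*(\Gamma)\to D\otimes M_{n_i}$. By Schur's lemma, applied in each block of $R$,
\[
\omega_i:=V_i(p_\Gamma)=\frac1{n_i}\sum_{a,b}\pi(e^i_{ab})\otimes e_{ab}.
\]
Thus $\omega_i$ commutes with $D_i\otimes1$, the map $c\mapsto(c\otimes1)\omega_i$ is an injective $*$-homomorphism on $D_i$, and
\begin{equation}\label{corner}
\omega_i(x\otimes1)\omega_i=(E_i(x)\otimes1)\omega_i\qquad(x\in D).
\end{equation}
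Put $\Phi_m(x)=\sum_g\mu^m(g)\pi(g)x\pi(g)^*$. Since $V_i(g)^*\omega_i=\omega_i$, we have
\[
(\Phi_m(x)\otimes1)\omega_i=V_i(\mu^m)(x\otimes1)\omega_i.
\]
Together with \eqref{corner} this gives an estimate which is uniform in $i$:
\begin{equation}\label{gap}
\bigl\|\bigl((\Phi_m(x)-E_i(x))\otimes1\bigr)\omega_i\bigr\|\le\varepsilon_m\|x\|.
\end{equation}

\begin{lemma}\label{lift}
Let $x\in D$ be self-adjoint, and let $h\colon\mathbb R\to\mathbb R$ be continuous with $h(0)=0$. There is a self-adjoint $y\in D$ with $E(y)=h(E(x))$ and $\|y\|\le2\|h(E(x))\|$.
\end{lemma}

\begin{proof}
By \eqref{gap},
\[
(\Phi_m(x)\otimes1)\omega_i-\omega_i(E_i(x)\otimes1)\longrightarrow0
\]
uniformly in $i$. By polynomial approximation on $[-\|x\|,\|x\|]$, the same holds with $h(\Phi_m(x))$ and $h(E_i(x))$ in place of $\Phi_m(x)$ and $E_i(x)$. Multiplying on the left by $\omega_i$ and using \eqref{corner}, we get
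\begin{equation}\label{calc}
\|E(h(\Phi_m(x)))-h(E(x))\|\longrightarrow0.
\end{equation}
So $h(E(x))$ lies in the real Banach space $\mathcal V=\overline{E(D_{sa})}$.

Let $v=\lim E(x_n)$ be any element of $\mathcal V$, and let $h_v$ be truncation to $[-\|v\|,\|v\|]$. Then $v=\lim h_v(E(x_n))$. By \eqref{calc}, applied to $h_v$ and $x_n$, the element $v$ is a limit of elements $E(y)$ with $y=y^*$ and $\|y\|\le\|v\|$. Choose such a $y_0$ with $\|v-E(y_0)\|\le\|v\|/2$, and repeat with $v-E(y_0)\in\mathcal V$. The resulting series converges to a self-adjoint lift of $v$ of norm at most $2\|v\|$.
\end{proof}

Call $x\in D$ \emph{admissible} for $\pi$ if $x=x^*$, $\|x\|\le2$, and every $E_i(x)$ is a projection. Fix a continuous real function $\chi$ which is $0$ on $[-\frac14,\frac14]$ and $1$ on $[\frac34,\frac54]$. Lemma \ref{lift} has the following special case.

\begin{corollary}\label{correct}
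Let $w\in D$ be self-adjoint, and suppose that the spectrum of each $E_i(w)$ lies within $\frac14$ of $\{0,1\}$. Then there is an admissible $y$ with $E_i(y)=\chi(E_i(w))$ for all $i$. \qed
\end{corollary}

\begin{definition}
Let $U(R)$ be the universal $C^*$-algebra for pairs $(\pi,x)$ with $x$ admissible for $\pi$. It is a quotient of the full free product $R*C_0([-2,2]\setminus\{0\})$, so it is separable. The pair $(\mathrm{id}_R,0)$ defines a split surjection $q\colon U(R)\to R$. Put $J(R)=\ker q$. For the universal pair $(\pi,x)$, put
\[
p_i=\pi(e^i_{11})E_i(x),
\]
which is a projection in $J(R)$.
\end{definition}

\begin{proposition}\label{Jcpt}
$J(R)$ is $KK$-compact.
\end{proposition}

\begin{proof}
By split exactness, the inclusion $J(R)\to U(R)$ has a left inverse in $KK$. So it suffices to show that the inclusion is compact. We apply Lemma \ref{test}. Let $\eta=1/52$ and choose $m$ with $\varepsilon_m\le\eta$. Let $F\subset U(R)$ consist of $x$ and the $\pi(g)$ with $g$ in the support of $\mu^m$.

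Let $\phi_0,\phi_1\colon U(R)\to D$ differ by at most $\eta$ on $F$, and let $(\pi_0,x_0)$, $(\pi_1,x_1)$ be the corresponding pairs. Each of their projections $\omega_i^\nu$ is within $\eta$ of $\sum\mu^m(g)\pi_\nu(g)\otimes\overline{\rho_i(g)}$. Hence
\[
\|\omega_i^0-\omega_i^1\|\le3\eta\qquad\text{for all }i.
\]
Work in $M_2(D)$ with $\pi=\pi_0\oplus\pi_1$, so that $\omega_i=\omega_i^0\oplus\omega_i^1$. Let $P_t$ be a path of projections in $M_2(\mathbb C)$ from $1\oplus0$ to $0\oplus1$, and put
\[
w_t=P_t\otimes\bigl((1-t)x_0+tx_1\bigr).
\]
In $\omega_i(w_t\otimes1)\omega_i$, replacing $\omega_i$ by $\omega_i^0\oplus\omega_i^0$ costs at most $12\eta$, and replacing $w_t$ by $P_t\otimes x_0$ costs at most $\eta$. So this element is within $13\eta=\frac14$ of the projection $P_t\otimes\omega_i^0(x_0\otimes1)\omega_i^0$.

By \eqref{corner}, Corollary \ref{correct} applies to $w\in C([0,1],M_2(D))$. It yields a continuous path $y_t$ of admissible elements. For $t=0,1$ the element $w_t$ is already admissible, so $E(y_t)=E(w_t)$, and the segment from $w_t$ to $y_t$ consists of admissible elements. Thus the pairs $(\pi,x_0\oplus0)$ and $(\pi,0\oplus x_1)$ are homotopic. On $J(R)$ they give $\phi_0\oplus0$ and $0\oplus\phi_1$. Hence $\phi_0$ and $\phi_1$ restrict to the same $KK$-class.
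\end{proof}

\begin{proposition}\label{JK}
$K_0(J(R))$ is free on the classes $[p_i]$, and $K_1(J(R))=0$.
\end{proposition}

\begin{proof}
For finite $S\subset I$, define $U_S$ and $J_S$ as above, but require $E_i(x)$ to be a projection only for $i\in S$. Then $J(R)=\varinjlim J_S$.

In $U_S$ the element $c=\sum_{i\in S}E_i(x)$ is a projection commuting with $\pi(R)$, and $E_i(c)=E_i(x)$ for $i\in S$. Let $M_S=\bigoplus_{i\in S}M_{n_i}$. Define $\beta\colon M_S\to J_S$ by $\beta(b)=\pi(b)c$. Let $\alpha\colon U_S\to M_S$ be given by the coordinate projection $R\to M_S$ and $x\mapsto1$. Then $\alpha\beta=\mathrm{id}$.

The pairs $(\pi,(1-t)x+tc)$ define a homotopy of endomorphisms of $U_S$ which preserves $J_S$. It runs from the identity to $\beta\alpha+(1-c)\pi q$, as one checks on generators. On $J_S$ the latter map is $\beta\alpha$. So $\beta$ is a homotopy equivalence, and the result follows from the continuity of $K$-theory.
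\end{proof}

Now let $R$ and $R'$ be frames for families indexed by $K$ and $I$, with dimensions $n_k$ and $n_i'$. Let $\sigma$ be an injection from a subset of $K$ into $I$. Suppose that for some constant $L$,
\begin{equation}\label{ratio}
n_k\le n'_{\sigma(k)}\le Ln_k\qquad(k\in\operatorname{dom}\sigma).
\end{equation}
Let $\alpha_\sigma\colon\prod_K M_{n_k}\to\prod_I M_{n_i'}$ be the $*$-homomorphism which places the $k$th coordinate in the upper left corner of the $\sigma(k)$th and puts zero everywhere else.

\begin{proposition}\label{maps}
If $\alpha_\sigma(R)\subset R'$, then some class in $KK(J(R),J(R'))$ sends $[p_k]$ to $[p'_{\sigma(k)}]$ for $k\in\operatorname{dom}\sigma$, and to zero for the other $k$.
\end{proposition}

\begin{proof}
Let $D=U(R')$, with universal pair $(\pi',x')$, and put $\pi=\pi'\alpha_\sigma$. Primed symbols refer to $\pi'$ and unprimed ones to $\pi$. If $k\notin\operatorname{dom}\sigma$ then $E_k=0$.

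Let $i=\sigma(k)$. The normalized trace of the upper left $n_k\times n_k$ corner is a state on $M_{n_i'}$ which is dominated by $L$ times the normalized trace. So for $b\in D$, the Schwarz inequality and \eqref{corner} give
\[
\|E_k(b)\|^2\le\|E_k(b^*b)\|\le L\|E_i'(b^*b)\|=L\|(b\otimes1)\omega_i'\|^2.
\]
Choose $m$ with $2\sqrt L\,\varepsilon_m\le\frac14$, and put $w=\Phi'_m(x')$. Taking $b=w-E_i'(x')$ and using \eqref{gap}, we find that $E_k(w)$ is within $\frac14$ of the projection $E_k(E_i'(x'))=\pi(1_k)E_i'(x')$.

Corollary \ref{correct} now gives $y$, admissible for $\pi$, such that each $E_k(y)$ is within $\frac12$ of this projection. The pair $(\pi,y)$ defines a $*$-homomorphism $U(R)\to U(R')$. It sends $p_k$ to a projection within $\frac12$ of $p'_{\sigma(k)}$ when $k\in\operatorname{dom}\sigma$, and to zero otherwise. Restrict it to $J(R)$ and compose with a left inverse in $KK$ of the inclusion $J(R')\to U(R')$.
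\end{proof}

\section{Prescribing the $K$-theory}

In this section we prove Theorem B. Proposition \ref{maps} only relates representations of comparable dimension, and only finitely many of its morphisms can be added together. So we need a group with many representations of each size, and sparse presentations of abelian groups.

\begin{lemma}\label{group}
The group $\Gamma=(\Z^3\oplus\Z^3)\rtimes SL_3(\Z)$ has property \textup{(T)}. For every $\ell\ge1$ it has $5^\ell$ inequivalent irreducible representations of dimension $124\cdot125^{\ell-1}$.
\end{lemma}

\begin{proof}
We have $\Gamma=\Gamma_1\Gamma_2$ for two subgroups isomorphic to $\Z^3\rtimes SL_3(\Z)$, and these have property (T) \cite[Example 1.7.4]{BHV}. A unit vector which is moved little enough by Kazhdan sets of both subgroups is moved at most $\frac12$ by every element of $\Gamma$. The closed convex hull of its orbit then contains a nonzero invariant vector. So $\Gamma$ has property (T).

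Let $O$ be the set of row vectors in $(\Z/5^\ell)^3$ which are not divisible by $5$. It has $124\cdot125^{\ell-1}$ elements, and $SL_3(\Z)$ acts transitively on it. For $a\in\Z/5^\ell$, let $(v,w,g)\in\Gamma$ act on functions $\psi\colon O\to\mathbb C$ by
\[
((v,w,g)\psi)(\xi)=\exp\bigl(2\pi\sqrt{-1}\,\xi(v+aw)/5^\ell\bigr)\,\psi(\xi g).
\]
The restriction to $\Z^6$ is the sum of the distinct characters $(\xi,a\xi)$, which are permuted transitively. So the representation is irreducible. Each $\xi$ has an invertible coordinate, so these characters determine $a$.
\end{proof}

We say that these representations have \emph{level} $\ell$.

\begin{lemma}\label{sparse}
Every countable abelian group $H$ has a resolution
\[
0\to\Z^{(K)}\xrightarrow{\,\delta\,}\Z^{(I)}\to H\to0
\]
with $K$ and $I$ countable, such that the matrix $\delta$ has entries $0,\pm1$ and at most three nonzero entries in each row and each column.
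\end{lemma}

\begin{proof}
Start with a countable presentation whose relators are linearly independent. Replace each generator $a$ by copies $a^{(1)},a^{(2)},\dots$, and introduce the auxiliary relators $a^{(m+1)}-a^{(m)}$. Write each original relator as $r=\sum_{j=1}^l\pm a_j$, with repetitions allowed. Choose for each term a copy $\tilde a_j$ of $a_j$, never using the same copy twice in the whole presentation. Introduce generators $b_{r,1},\dots,b_{r,l}$ and auxiliary relators $b_{r,j}-b_{r,j-1}\mp\tilde a_j$, where $b_{r,0}=0$. Finally, replace $r$ by the relator $b_{r,l}$.

The new matrix has the required form. The auxiliary relators and the $a^{(1)}$ together form a basis of the new free group. Modulo the auxiliary relators we recover the original free group, and $b_{r,l}$ becomes $r$. So the new relators are independent and present $H$.
\end{proof}

\begin{theorem}\label{realize}
Every countable graded abelian group $H$ is the $K$-theory of a $KK$-compact algebra $X_H$.
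\end{theorem}

\begin{proof}
Using a suspension and a direct sum, we may assume that $H$ is concentrated in degree zero. Take $\delta$ from Lemma \ref{sparse}. Its nonzero entries are the edges of a bipartite graph on $K\sqcup I$ of degree at most three. Each edge meets at most four others, so the edges can be coloured greedily with five colours so that each colour class is a matching. Separating signs, we write $\delta$ as a signed sum of the matrices of ten partial injections $\sigma_1,\dots,\sigma_{10}$ from $K$ to $I$.

Enumerate the vertices as $v_1,v_2,\dots$, and put
\[
\ell(v)=\min_j\bigl(j+\operatorname{dist}(v,v_j)\bigr).
\]
This function changes by at most one along an edge. A ball of radius $s$ has at most $4^s$ vertices, so at most $\sum_{j=1}^m4^{m-j}<5^m$ vertices have $\ell(v)\le m$. By Lemma \ref{group} we can assign to the $k\in K$ pairwise inequivalent representations of level $\ell(k)$, and to the $i\in I$ pairwise inequivalent representations of level $\ell(i)+1$. Along an edge from $K$ to $I$ the level rises by $0$, $1$ or $2$. So every $\sigma_c$ satisfies \eqref{ratio} with $L=125^2$.

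Choose a frame $R$ for the first family, and then a frame $R'$ for the second which contains all ten algebras $\alpha_{\sigma_c}(R)$. By Propositions \ref{JK} and \ref{maps}, some class in $KK(J(R),J(R'))$ induces $\delta$ on $K_0$. Its cone has $K_0=H$ and $K_1=0$. The cone is $KK$-compact by Proposition \ref{Jcpt} and Lemma \ref{cpt}.
\end{proof}

For the rest of the paper fix an infinite family $(\rho_i)_{i\in I}$ and a frame $R$ for it, and put $J=J(R)$.

\begin{theorem}\label{acyclic}
There are $2^{\aleph_0}$ $KK$-equivalence classes of $KK$-compact algebras $P$ with $K_*(P)=0$.
\end{theorem}

\begin{proof}
For $S\subset I$, let $R^S$ be the frame generated by $R$ and the central projection of $\prod M_{n_i}$ with support $S$. Put $J^S=J(R^S)$, and identify $K_0(J)$ and $K_0(J^S)$ with $\Z^{(I)}$ by Proposition \ref{JK}. Apply Proposition \ref{maps} to the identity maps of $I$ and of $S$. We get $f_S,g_S\in KK(J,J^S)$ which induce, respectively, the identity and the coordinate projection onto $\Z^{(S)}$. Form exact triangles
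\[
J\xrightarrow{\,f_S\,}J^S\longrightarrow P_S\longrightarrow\Sigma J.
\]
Each $P_S$ is $KK$-compact and has zero $K$-theory. It suffices to show that no equivalence class contains $P_S$ for uncountably many $S$.

Suppose that the class of $P$ does. For these $S$ we may replace $P_S$ by $P$ in the triangle. The group $KK(P,\Sigma J)$ is countable by Lemma \ref{cpt}, so uncountably many of the triangles have the same third morphism. Fix one of them, indexed by $S_0$. For each of the others there is an isomorphism $h_S\colon J^S\to J^{S_0}$ with $h_Sf_S=f_{S_0}$. Then $h_S$ induces the identity of $\Z^{(I)}$, and $h_Sg_S$ induces the projection onto $\Z^{(S)}$. So the $h_Sg_S$ are uncountably many distinct elements of the countable group $KK(J,J^{S_0})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $C$ be a commutative algebra with $K_*(C)=G$, and let $P$ range over the classes of Theorem \ref{acyclic}.

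(1) The algebras $X_H\oplus P$ are $KK$-compact and have $K$-theory $H$. A $KK$-compact algebra has a countable endomorphism ring, and so only countably many retracts up to equivalence. Hence these algebras fall into $2^{\aleph_0}$ classes.

(2) The algebras $C\oplus P$ have $K$-theory $G$ and satisfy the Pext formula by Theorem A. The inclusion $C\to C\oplus P$ is the morphism \eqref{cell}, so its cone $P$ is determined by the class of $C\oplus P$. Hence they are pairwise inequivalent. There is only one class of UCT algebras with $K$-theory $G$.

(3) Take $A=C\oplus X_H$, and apply Theorem \ref{sch} and Lemma \ref{cpt}.

(4) The orthogonal projections $p_i$ define a $K$-equivalence $\iota\colon c_0(I)\to J$. Form an exact triangle
\[
c_0(I)\xrightarrow{\,\iota\,}J\longrightarrow N\xrightarrow{\,\partial\,}\Sigma c_0(I).
\]
Then $K_*(N)=0$. The image of $\iota^*\colon KK_*(J,B)\to\prod_I K_*(B)$ is countable, because $J$ is $KK$-compact. It is also dense. Indeed, the coordinate map $R\to M_{n_i}$ together with $x\mapsto1$ gives a class in $KK(J,\mathbb C)$ which takes the value $1$ on $[p_i]$ and $0$ on the other $[p_k]$, so the image contains all finitely supported families.

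Up to a shift of degree, this image is the kernel of the continuous map $\partial^*\colon\prod_I K_*(B)\to KK_*(N,B)$. So $\partial^*$ takes values in $Z_*(N,B)$, and its image is uncountable when $K_*(B)\neq0$.
\end{proof}

Both ways of failing already occur for $B=\mathbb C$. The group $KK_*(X_{\mathbb Q},\mathbb C)$ is discrete, although $\Pext(\mathbb Q,\Z)=\Ext(\mathbb Q,\Z)$ is uncountable. The group $Z_*(N,\mathbb C)$ is uncountable, although $\Pext(K_*(N),\Z)=0$.

\end{document}
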